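# Self-reciprocity of column-convex polygons by sorting heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou, Guttmann, Orrick and Rechnitzer proved that the multivariate generating functions of five families of column-convex polygons of fixed width are self-reciprocal. We give one short, self-contained proof for all five families. Sorting the heights of the horizontal edges writes each generating function as a finite sum of products of geometric series. Inverting the variables reverses the rule for breaking ties, and a shift of the heights undoes this reversal. The same argument proves their reciprocity results for three-choice polygons and for staircase polygons with a staircase hole.

## 1. The theorem

A *column-convex polygon of width* $m\ge1$ is a union of columns $[i-1,i]\times[b_i,t_i]$, $1\le i\le m$, whose bottom and top heights are integers satisfying

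$$b_i<t_j\qquad\text{whenever } |i-j|\le 1. \tag{1}$$

Polygons that differ by a vertical translation are identified. Such a polygon is

- a *bar-graph* if $b_1=\dots=b_m$;
- a *Ferrers diagram* if it is a bar-graph and $t_1\le\dots\le t_m$;
- a *stack* if $b_1\ge\dots\ge b_m$ and $t_1\le\dots\le t_m$;
- a *staircase polygon* if $b_1\le\dots\le b_m$ and $t_1\le\dots\le t_m$.

Write $a_+=\max(a,0)$. The weight of a polygon is

$$w=u^{|t_1-b_1|}\,v^{|t_m-b_m|}\prod_{i=1}^{m-1}
\overline y_i^{\,(t_{i+1}-t_i)_+}\;\overline z_i^{\,(t_i-t_{i+1})_+}\;
\underline y_i^{\,(b_{i+1}-b_i)_+}\;\underline z_i^{\,(b_i-b_{i+1})_+}. \tag{2}$$

It records the numbers of north and south steps of the top and bottom paths at each abscissa. This is the weight used in [1], where $u$ and $v$ are called $\overline y_0$ and $\underline y_m$.

For a rational function $F$, let $F^*$ be the result of replacing every indeterminate by its reciprocal.

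**Theorem 1** ([1, Theorem 4.1]). *Let $F_m$ be the sum of the weights of the polygons of width $m$ in one of the five families. Then $F_m$ is rational and $F_m^*=C_mF_m$, where*

$$C_m=\begin{cases}
-\,(uv)^{-1}&\text{for column-convex polygons,}\\[3pt]
(-1)^m\,(uv)^{-1}&\text{for bar-graphs,}\\[3pt]
(-1)^m\,u^{-1}v^{m-2}\prod_{i=1}^{m-1}\overline y_i&\text{for Ferrers diagrams,}\\[3pt]
-\,u^{-1}v^{2m-3}\prod_{i=1}^{m-1}\overline y_i\,\underline z_i&\text{for stacks,}\\[3pt]
-\prod_{i=1}^{m-1}\overline y_i\,\underline y_i&\text{for staircase polygons with } m\ge2.
\end{cases}$$

(The bar-graph sign is misprinted as $(-1)^n$ in the statement in [1]. Table 1 there has the correct sign.)

### Previous work

The only earlier proof of Theorem 1 that I know is the original one, which uses Temperley's column-by-column method in the form developed in [2]. It glues on a column by a Hadamard product with a four-term kernel and expands that kernel in partial fractions. This expresses $F_{m+1}$ through three specializations of $F_m$, with coefficients rational in five variables. An induction on this recurrence then gives the theorem.

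The recurrence is written out only for column-convex polygons, and the check of the induction step is left to the reader. The other families must be checked separately because, as [1] points out, setting variables to zero can destroy self-reciprocity.

For three-choice polygons and polygons with a hole, [1] uses a second method, which rests on Stanley's reciprocity theorem for linear diophantine systems [6, Proposition 8.3]. The authors could apply that method only to directed families. In their final section they ask how to handle the more complicated constraints of the non-directed ones.

### What is new

The results are those of [1], and the proof is new. It uses no recurrence, induction, Hadamard product, partial fraction expansion or quoted theorem. One lemma, proved in full below, replaces both methods of [1] and treats directed and non-directed families alike. It also gives an explicit formula for $F_m$, namely (3) below.

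The ideas behind the lemma come from the theory of $P$-partitions. Sorting with a rule for ties goes back to MacMahon, Knuth and Stanley, and reversing the rule is Stanley's complementary labelling; see [5] and the survey [4]. The shift is a rank function of the kind used by Stanley [5] for graded posets and by Brändén [3] for sign-graded posets.

The observation added here is that, with heights as coordinates, each of the five families is defined by order relations alone. The exponents in (2) are then not linear, but they become linear once the heights are sorted.

## 2. The sorting lemma

We consider vectors $x\in\mathbb Z^n$ up to adding a constant vector. A *weight* $w(x)$ is a finite product of factors $\xi^{(x_j-x_i)_+}$, where the $\xi$ are indeterminates (not necessarily distinct), such that $w(x)\ne1$ for every nonconstant $x$. Since $|a|=a_++(-a)_+$, formula (2) defines a weight.

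Let $\Sigma$ be a system of *weak* inequalities $x_i\le x_j$ and *strict* inequalities $x_i<x_j$. A *shift* for $\Sigma$ is a vector $s\in\mathbb Z^n$ such that

$$s_j-s_i=\begin{cases}+1&\text{for each inequality } x_i\le x_j \text{ of }\Sigma,\\ -1&\text{for each inequality } x_i<x_j\text{ of }\Sigma.\end{cases}$$

**Lemma.** *Let $w$ be a weight, let $s$ be a shift for $\Sigma$, and let $X$ be the set of integer solutions of $\Sigma$, up to adding a constant vector. Then $F=\sum_{x\in X}w(x)$ is rational, and*

$$F^*=(-1)^{n-1}\sum_{x\in X}w(x+s).$$

*Proof.* Number the coordinates so that $s_1\le\dots\le s_n$. Then each weak inequality $x_i\le x_j$ of $\Sigma$ has $i<j$, and each strict inequality $x_i<x_j$ has $i>j$. Let $L$ be the set of permutations $\pi_1\cdots\pi_n$ of $1,\dots,n$ in which $i$ precedes $j$ whenever $\Sigma$ contains $x_i\le x_j$ or $x_i<x_j$.

Given $x$, list the indices $i$ in increasing order of $x_i$, **putting the smaller index first in a tie**. For $i<j$, the index $i$ precedes $j$ exactly when $x_i\le x_j$. For $i>j$, it does so exactly when $x_i<x_j$. Hence $x\in X$ if and only if its list lies in $L$.

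Fix $\pi\in L$. For $1\le k<n$, let $e_k$ be the indicator vector of $\{\pi_{k+1},\dots,\pi_n\}$. Put $d_k=1$ if $\pi_k>\pi_{k+1}$, and $d_k=0$ otherwise. Up to a constant vector, the vectors with list $\pi$ are exactly

$$x=g_1e_1+\dots+g_{n-1}e_{n-1}\qquad\text{with integers } g_k\ge d_k,$$

where $g_k=x_{\pi_{k+1}}-x_{\pi_k}$. On the cone $x_{\pi_1}\le\dots\le x_{\pi_n}$, which contains every $e_k$, each exponent $(x_j-x_i)_+$ is linear: it is $x_j-x_i$ if $i$ precedes $j$ in $\pi$, and $0$ otherwise. So $w(x)=\prod_kQ_k^{g_k}$, where $Q_k=w(e_k)$ is a monomial different from $1$. Summing the geometric series gives

$$F=\sum_{\pi\in L}\ \prod_{k=1}^{n-1}\frac{Q_k^{\,d_k}}{1-Q_k}, \tag{3}$$

where $Q_k$ and $d_k$ depend on $\pi$. In particular, $F$ is rational.

By the definition of a shift, $X+s$ is the solution set of $\Sigma$ with the signs $\le$ and $<$ exchanged. Repeat the argument for this system, **putting the larger index first in a tie**. The set $L$ and the monomials $Q_k$ stay the same, while $d_k$ becomes $1-d_k$. Thus

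$$\sum_{x\in X}w(x+s)=\sum_{\pi\in L}\ \prod_{k=1}^{n-1}\frac{Q_k^{\,1-d_k}}{1-Q_k}. \tag{4}$$

Since

$$\frac{Q^{-d}}{1-Q^{-1}}=-\frac{Q^{1-d}}{1-Q},$$

inverting the indeterminates in (3) gives $(-1)^{n-1}$ times (4). ∎

## 3. Proof of Theorem 1

Take the heights as coordinates. For bar-graphs and Ferrers diagrams the $b_i$ form a single coordinate $b$, so $n=m+1$. For the other families $n=2m$.

The table gives a defining system and a shift for each family. In the last row, the hypothesis $m\ge2$ ensures that the listed inequalities imply (1). Products run over $1\le i<m$.

| Family | System $\Sigma$ | Shift of $b_i$ | Shift of $t_i$ | $w(x+s)/w(x)$ |
|---|---|---|---|---|
| column-convex | (1) | $0$ | $-1$ | $(uv)^{-1}$ |
| bar-graph | $b<t_i$ for all $i$ | $0$ | $-1$ | $(uv)^{-1}$ |
| Ferrers | $b<t_1\le\dots\le t_m$ | $0$ | $i-2$ | $u^{-1}v^{m-2}\prod\overline y_i$ |
| stack | $b_m\le\dots\le b_1<t_1\le\dots\le t_m$ | $1-i$ | $i-2$ | $u^{-1}v^{2m-3}\prod\overline y_i\,\underline z_i$ |
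| staircase | $b_i\le b_{i+1}<t_i\le t_{i+1}$ for $1\le i<m$ | $i$ | $i$ | $\prod\overline y_i\,\underline y_i$ |

In each row the shift goes up by $1$ across every $\le$ and down by $1$ across every $<$, as required.

The last column is read off from (2). Each difference of heights occurring there is either unchanged by the shift, or has the same weak sign throughout $X$ and $X+s$. So each exponent changes by an amount independent of $x\in X$.

By the Lemma, $F_m^*/F_m$ is $(-1)^{n-1}$ times the entry in the last column. This is $C_m$. ∎

**Example.** For column-convex polygons of width 2, number the coordinates in the order $t_1,t_2,b_1,b_2$. The set $L$ consists of the four lists in which both bottoms precede both tops, and (3) becomes

$$F_2=\left(\frac1{1-u\underline y_1}+\frac{v\underline z_1}{1-v\underline z_1}\right)\frac{uv}{1-uv}\left(\frac1{1-v\overline y_1}+\frac{u\overline z_1}{1-u\overline z_1}\right).$$

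Inversion fixes each bracket and multiplies the middle factor by $-1/(uv)$.

**Perimeter and area.** As in [1], substitute

$$u=yq^m,\qquad v=1,\qquad \overline y_i=\underline z_i=yq^{m-i},\qquad \overline z_i=\underline y_i=q^{i-m}.$$

Then $F_m$ becomes the generating function $H_m(y,q)$ by vertical half-perimeter and area.

This substitution is legitimate in (3) because every $Q_k$ acquires a positive power of $y$. Indeed, $e_k$ satisfies $b_m\le t_m$. If $w(e_k)$ had degree $0$ in $y$, then $e_k$ would also satisfy $t_m\le\dots\le t_1=b_1\le\dots\le b_m$, and so would be constant.

Theorem 1 therefore gives the relations for these five families in [1, Table 1]. For example, $H_m(1/y,1/q)=-H_m(y,q)/(yq^m)$ for column-convex polygons.

## 4. Polygons with a hole and three-choice polygons

This section is not needed for Theorem 1. It shows that the Lemma also gives the other multivariate reciprocity results of [1].

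The figures are bounded by paths $b,p,r,t$ of north and east steps, in that order from bottom to top. The paths $p$ and $r$ are the floor and roof of a hole. For each path $f$, let $f_j$ be the height of its east step in column $j$. Fix $k\ge1$, $\ell$ and $m$.

- **Staircase polygon with a staircase hole**, where $k+2\le\ell<m$. The paths $b,t$ occupy columns $1,\dots,m$, and $p,r$ occupy columns $k+1,\dots,\ell$. Vertical segments join $b$ to $t$ and $p$ to $r$ at both ends.

- **Three-choice polygon** (imperfect, as in [1]), where $\ell\ge k$ and $m\ge k+2$. The paths $b,t$ start in column $1$, and $p,r$ start in column $k+1$. The paths $b,p$ end in column $m$, and $r,t$ end in column $\ell$. Each of these four pairs of ends is joined by a vertical segment. If $\ell=k$, then $r$ is absent and the end of $t$ is joined to the start of $p$.

A *rise* is a difference $f_{j+1}-f_j$ along one path. A *gap* is the distance between two consecutive paths along a vertical lattice line, from the highest point of the lower path to the lowest point of the upper one. The figures are exactly the height vectors with all rises nonnegative and all gaps positive.

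We call the following gaps *principal*.

| Gap | Name in [1] | Polygon with a hole | Three-choice polygon |
|---|---|---|---|
| $t_j-b_{j+1}$ | $M_j$ | $1\le j<k$ or $\ell<j<m$ | $1\le j<k$ |
| $r_j-p_{j+1}$ | $M_j$ | $k<j<\ell$ | $k<j\le\min(\ell,m-1)$ |
| $p_j-b_{j+1}$ | $\underline M_j$ | $k<j\le\ell$ | $k<j<m$ |
| $t_j-r_{j+1}$ | $\overline M_j$ | $k\le j<\ell$ | $k\le j<\ell$ |
| $t_k-p_{k+1}$ | $M_k$ | absent | only if $\ell=k$ |

The remaining gaps occur at ends of paths, and each compares two heights in the same column:

- in both families, $t_1-b_1$ and $p_{k+1}-b_{k+1}$, and also $r_{k+1}-p_{k+1}$ and $t_\ell-r_\ell$ if $\ell>k$;
- for polygons with a hole, $r_\ell-p_\ell$ and $t_m-b_m$;
- for three-choice polygons, $p_m-b_m$, and also $r_m-p_m$ if $\ell\ge m$.

**Theorem 2** ([1, Propositions 5.4 and 5.5]). *Let $E$ be the generating function of either family, with a separate indeterminate marking each rise and each gap. Let $R$ be the product of the indeterminates of the rises, and $G$ the product of those of the principal gaps. Then $E$ is rational and $E^*=-(R/G)\,E$.*

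*Proof.* Let $\Sigma$ say that all rises are nonnegative and all principal gaps are positive. This forces the remaining gaps to be positive, because each is a principal gap plus a rise, with two exceptions:

- $t_1-b_1$ when $k=1$. Here $b_1\le b_2<p_2<r_2<t_1$, with $r_2$ omitted if $\ell=k$.
- $t_m-b_m$ for a hole with $\ell=m-1$. Here $b_m<p_\ell<r_\ell<t_\ell\le t_m$.

So $\Sigma$ defines the family.

Let $w$ be the product of the indeterminates, each raised to the absolute value of its rise or gap. This is a weight, since all heights are equal if all rises and gaps vanish.

Let $s$ add $j$ to every height in column $j$. This increases each rise by $1$, decreases each principal gap by $1$, and fixes the remaining gaps. Hence $s$ is a shift for $\Sigma$, and $w(x+s)=(R/G)\,w(x)$ for every solution $x$. The number of coordinates, $n=2(m+\ell-k)$, is even. The Lemma now gives $E^*=-(R/G)\,E$. ∎
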